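# A variational hybrid quantum-classical algorithm for heat conduction with proven complexity and a superpolynomial query advantage

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum computing (QC) can hold a temperature field on $2^n$ grid points in $n$ qubits, but the resulting gain for heat conduction has remained unclear. For the variational quantum linear solver (VQLS), noiseless simulations suggest a number of cost evaluations that is linear in $n$ and logarithmic in the precision $\varepsilon$. This work proves a stronger scaling for a more general problem. For steady conduction through an arbitrary medium with conductivity contrast $\chi$, a variational solver is constructed that is trained with $K=O(\sqrt\chi\log(\chi/\varepsilon))$ circuits and $O(K^2\log K)$ shots per circuit, both independent of $n$. Its optimization converges from any starting point, and its output circuit uses an optimal number of conductivity queries for small $\varepsilon$. The same training circuits give the heat flux in time polynomial in $n$, $\chi$ and $1/\varepsilon$. In addition, a lower bound is proved for all classical randomized algorithms. In two dimensions with $\chi=n$, they need $n^{\Omega(\log n)}$ queries to find the heat flux to constant relative precision. Steady heat conduction therefore admits a superpolynomial quantum advantage in the query model.

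## 1. Introduction

Simulations of fluid flow and heat transfer spend much of their time on elliptic partial differential equations (PDEs), which have become a standard target for quantum computing (QC). Whether the compact quantum storage of a field leads to a faster computation depends on the conditioning of the discrete system, on the number of measurements, and on what the best classical method can do.

One line of work descends from the Harrow-Hassidim-Lloyd algorithm [1]. For smooth problems in fixed dimension, the known quantum speedups are polynomial [2,3]. For heterogeneous media, Deiml and Peterseim [4] used multilevel preconditioning to estimate functionals at cost $1/\varepsilon$, up to logarithmic factors. Fourier-based homogenization was transferred to quantum circuits in Ref. [5]. Recently, Suresh [6] block-encoded the inverse of the preconditioned operator of a periodic two-phase cell with $O(\chi\log(1/\varepsilon))$ queries on any mesh, where $\chi$ is the conductivity contrast. These results for heterogeneous media are upper bounds. Childs et al. [7] point out that adaptive or Monte Carlo methods might remove such gains, and they leave open whether a significant advantage over all classical algorithms is possible.

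A second line is variational. The variational quantum linear solver (VQLS) [8] was applied to steady heat conduction by Liu et al. [9]. For a uniform medium and at most eight qubits, they observed a number of cost evaluations that is linear in $n$ and logarithmic in $1/\varepsilon$. This scaling is heuristic and assumes exact evaluations. It also omits the cost of one evaluation, although their Pauli expansion roughly doubles in length when the mesh spacing is halved. Other variational Poisson solvers simplify the measurements or improve the ansatz [10-12], with convergence again assessed numerically.

Here, the problem of Ref. [9] is extended to arbitrary conductivity fields, and three results are proved.

1. A variational solver is trained with a number of circuits that is logarithmic in $1/\varepsilon$ and a number of shots that is polylogarithmic in $1/\varepsilon$. Neither number depends on $n$ (Theorem 1).
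2. Its heralded output circuit makes $O(\sqrt\chi\log(\chi/\varepsilon))$ queries, whereas the count in Ref. [6] is linear in $\chi$. Every heralded circuit needs $\Omega(\sqrt\chi\log(1/\varepsilon))$ queries (Theorem 2).
3. In two dimensions the solver estimates the heat flux superpolynomially faster than any classical algorithm with the same access to the medium (Theorem 3).

To our knowledge, the third result is the first superpolynomial separation for a scalar elliptic problem in fixed dimension. It is consistent with Ref. [2], because here the grid is set by the microstructure and not by $\varepsilon$.

Several ingredients come from earlier work. The linear system is that of Eyre and Milton [13], and products of two reflections are used to estimate effective resistances in Ref. [14]. Linear-combination ansatzes with convex costs are due to Huang, Bharti and Rebentrost [15], and Toeplitz overlap matrices are familiar from quantum subspace methods [16]. The closest antecedent of Theorem 3 is the work of Zhan, Kimmel and Hassidim [17] on Boolean trees with $k$ hidden faults, which Jeffery and Kimmel [18] related to series-parallel networks. We adopt their idea of recursively hiding the type of level at which subtrees differ. Their bound is $(\log(n/k))^k$ for trees of depth $n$. Our construction gains a power of $n$ per round instead of a logarithm, and it works on a regular grid without insulators.

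Section 2 describes the problem and the solver. Section 3 analyzes the shots and the time complexity. Section 4 treats two-dimensional composites and proves both lower bounds, and Section 5 gives conclusions.

## 2. Methodology

### 2.1. Governing equations and finite difference discretization

Consider $\nabla\cdot(a\nabla T)=0$ in the unit cube of fixed dimension $d$. As in Ref. [9], $T=0$ on the bottom, $T=1$ on the top, and the other directions are periodic.

The mesh has $N$ cells per direction, where $N$ is a power of two, and $n=d\log_2N$. Its nodes are $z=(z',j)\in\mathbb Z_N^{d-1}\times\{0,\dots,N\}$. The edge from $z$ to its neighbor $z+\hat l$ has conductivity $a_l(z)\in[1,\chi]$, where $\chi\ge2$ is known. With $\nabla_lT(z)=T(z+\hat l)-T(z)$, the scheme is

$$\sum_{l=1}^d\Big[a_l(z)\nabla_lT(z)-a_l(z-\hat l)\nabla_lT(z-\hat l)\Big]=0,\qquad 0<j<N. \tag{1}$$

Setting $a\equiv1$ gives the discrete Laplace equation.

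No regularity of $a$ is assumed. A *query* returns one value $a_l(z)$, and quantum algorithms may query in superposition. The values are taken to be exactly representable, and gate counts exclude the query circuit.

The solution satisfies $0\le T\le1$ and minimizes the dissipation among fields with the given boundary values. The minimum is the effective conductivity

$$\sigma=N^{2-d}\sum_{\text{edges}}a\,(\nabla T)^2\in[1,\chi]. \tag{2}$$

By summation by parts, $N^{d-2}\sigma$ is the heat flow between any two consecutive rows, so $\sigma$ is also the mean heat flux. The outputs of interest are $\sigma$ and the temperature state

$$|T\rangle=\tau/\|\tau\|,\qquad \tau=N^{-d/2}\big(T(z',j)\big)_{1\le j\le N}.$$

In each column, $1=\sum_j(T_j-T_{j-1})(T_j+T_{j-1})$. Summing over columns and using the Cauchy-Schwarz inequality with $a\ge1$ gives $N^{d-1}\le2N^{d/2}\|\tau\|(N^{d-2}\sigma)^{1/2}$. Hence

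$$\frac1{2\sqrt\chi}\le\|\tau\|\le1. \tag{3}$$

### 2.2. Variational quantum linear solver for the polarization field

The condition number of Eq. (1) grows as $N^2$, so the system is first replaced by an equivalent one.

Reflect the medium in the plane $j=0$ to obtain the torus $\mathbb Z_N^{d-1}\times\mathbb Z_{2N}$. Horizontal edges in rows $0$ and $N$ are given conductivity 1. Extend $\varphi=NT-j$ as an odd function of $j$. Let $e$ be the unit vector equal to $(2N^d)^{-1/2}$ on vertical edges and zero elsewhere, and put

$$E=e+(2N^d)^{-1/2}\nabla\varphi .$$

The field $aE$ is divergence-free on the whole torus. Away from rows $0$ and $N$ this is Eq. (1) or its mirror image. On those two rows the horizontal differences vanish and the two vertical fluxes are equal by symmetry. If $\Gamma$ is the orthogonal projector onto gradients of periodic functions, then

$$\Gamma e=0,\qquad\Gamma E=E-e,\qquad\Gamma aE=0,\qquad\sigma=\langle E,aE\rangle. \tag{4}$$

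Now add one qubit. Identify $e$ and $E$ with $e\otimes|0\rangle$ and $E\otimes|0\rangle$, and $\Gamma$ with $\Gamma\otimes|0\rangle\langle0|$. On each edge let $Z$ act on the new qubit by the reflection

$$Z=\begin{bmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{bmatrix},\qquad\cos\theta=\frac{2a-\chi-1}{\chi-1},$$

and define

$$R=I-2\Gamma,\qquad W=RZ,\qquad\rho=\frac{\sqrt\chi-1}{\sqrt\chi+1}.$$

The matrix $W$ is real and orthogonal. The next lemma is the Eyre-Milton equation [13]. The extra qubit makes its operator unitary for any number of phases.

**Lemma 1.** *The solution of*

$$(I-\rho W)\,p=e \tag{5}$$

*satisfies*

$$E=(I-\rho Z)p,\qquad\sigma=\sqrt\chi\,\big(2\langle e,p\rangle-1\big)=\sqrt\chi\,(1-\rho^2)\|p\|^2. \tag{6}$$

*Proof.* The matrix $A=\frac{\chi+1}2I+\frac{\chi-1}2Z$ has eigenvalues $1$ and $\chi$, and $\langle0|A|0\rangle=a$. Checking both eigenvalues gives $A-\sqrt\chi=\rho Z(A+\sqrt\chi)$. Put $F=AE/\sqrt\chi$ and $p=(F+E)/2$. Then $\rho Zp=(F-E)/2$, so $E=(I-\rho Z)p$.

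By Eq. (4), $RF=F$ and $RE=2e-E$. Thus $\rho Wp=p-e$, and this solution of Eq. (5) is unique because $\rho<1$.

Finally, $\langle e,E\rangle=1$ and $\langle e,F\rangle=\langle E,F\rangle=\sigma/\sqrt\chi$. This gives the first formula for $\sigma$. The second follows from $\|p\|^2-\|\rho Zp\|^2=\langle E,F\rangle$. ∎

The singular values of $I-\rho W$ lie in $[1-\rho,1+\rho]$. Its condition number is therefore at most $\sqrt\chi$ on every mesh.

**A. State preparation**

The state $e$ is prepared by Hadamard gates. The reflection $Z$ takes two queries, one to compute $a$ and one to uncompute it.

At wavenumber $\xi\ne0$, $\Gamma$ projects the direction register onto the vector with components $\gamma_l=2ie^{i\pi\xi_l/N_l}\sin(\pi\xi_l/N_l)$. Here $N_l$ is the period in direction $l$ and $|\xi_l|\le N_l/2$. At $\xi=0$ the projector vanishes. To find the direction of $\gamma$ with error $\eta$, only the sign, the exponent and the leading $O(\log(1/\eta))$ bits of each $\xi_l$ are needed. These are extracted with $O(n\log n)$ gates and processed in floating-point arithmetic.

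With approximate quantum Fourier transforms [19], one controlled application of $W$ thus costs $n\,\mathrm{polylog}(n\chi/\eta)$ gates. An $\eta$ that is inverse polynomial in the parameters below suffices, so $W$ is treated as exact.

**B. Quantum-walk ansatz**

For $\boldsymbol\alpha\in\mathbb R^K$, the trial fields are

$$p(\boldsymbol\alpha)=\sum_{t=0}^{K-1}\alpha_tW^te,\qquad\tau(\boldsymbol\alpha)=\sqrt2\,S\,(I-\rho Z)\,p(\boldsymbol\alpha). \tag{7}$$

Here $(Sv)(z',j)=N^{-1}\sum_{i=0}^{j-1}v_d(z',i)$ for $1\le j\le N$, and $v_d$ is the vertical component of $v$ with the extra qubit in $|0\rangle$. Summing the temperature differences up a column shows that $\tau=\sqrt2\,SE$.

To apply $S$, first postselect on this component and on $i<N$. Prepare a uniform superposition of shifts $0\le s<N$ and add $s$ to $i$. Then postselect on $i+s<N$ and on the uniform state of the shift register, and read $i+s$ as $j-1$. This also shows that $\|S\|\le1$.

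The two remaining factors in Eq. (7) are linear combinations of unitaries [20]. The normalized state $\tau(\boldsymbol\alpha)$ is therefore prepared by a heralded circuit with $2K$ queries and success amplitude

$$\frac{\|\tau(\boldsymbol\alpha)\|}{\sqrt2\,(1+\rho)\|\boldsymbol\alpha\|_1}. \tag{8}$$

**C. Cost function**

The residual of Eq. (5) is $e-(I-\rho W)p(\boldsymbol\alpha)=\sum_{t=0}^Kq_tW^te$. Its coefficients are $q_0=1-\alpha_0$ and $q_t=\rho\alpha_{t-1}-\alpha_t$, with $\alpha_K=0$. Equivalently,

$$\alpha_t=\rho^t-\sum_{i\le t}\rho^{t-i}q_i,\qquad\sum_{t=0}^K\rho^{K-t}q_t=\rho^K. \tag{9}$$

The optimization is carried out over $\mathbf q$ on this hyperplane. The cost is the squared norm of the residual,

$$C=\mathbf q^{\mathsf T}G\,\mathbf q,\qquad G_{st}=c_{|s-t|},\qquad c_t=\langle e|W^t|e\rangle .$$

Since $c_0=1$, the $K$ numbers $c_1,\dots,c_K$ determine the entire landscape. Each is estimated once, by a Hadamard test with $M$ shots. With $\hat G$ built from the estimates $\hat c_t$, the classical optimizer minimizes

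$$\hat C=\mathbf q^{\mathsf T}(\hat G+2\lambda I)\,\mathbf q,\qquad\lambda>0. \tag{10}$$

## 3. Complexity of the Variational Quantum Linear Solver

### 3.1. Number of shots

The cost is homogeneous in $\mathbf q$, so its sampling error shrinks together with $\mathbf q$. For this reason the $c_t$ need not be measured to precision $\varepsilon$.

**Lemma 2.** *If $M\ge8K^2\lambda^{-2}\ln(2K/\delta)$, then with probability at least $1-\delta$, simultaneously for all $\mathbf q$,*

$$C+\lambda\|\mathbf q\|^2\le\hat C\le C+3\lambda\|\mathbf q\|^2. \tag{11}$$

*Proof.* Each shot returns $\pm1$ with mean $c_t$. By Hoeffding's inequality and a union bound, all $|\hat c_t-c_t|$ are at most $\lambda/(2K)$ with probability at least $1-\delta$. The absolute row sums of the symmetric matrix $\hat G-G$ are then at most $\lambda$, and so is its norm. ∎

### 3.2. Results and discussion

**Theorem 1.** *Let $0<\varepsilon,\delta<1$, $\lambda=1/2$ and*

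$$K=\Big\lceil\tfrac12\sqrt\chi\,\ln(12\chi/\varepsilon)\Big\rceil .$$

*For every mesh and every medium, if $M\ge32K^2\ln(2K/\delta)$, then the following two statements hold with probability at least $1-\delta$.*

*(a) From any feasible $\mathbf q^{(0)}$, projected gradient descent reaches $\hat C\le(\varepsilon/6\chi)^2$ in $O\big(K\log(2+K\chi\|\mathbf q^{(0)}\|/\varepsilon)\big)$ classical steps, with no further measurements.*

*(b) For any parameters meeting this threshold, the output circuit succeeds with probability at least $(12\chi)^{-2}$. It then yields a state within Euclidean distance $\varepsilon$ of $|T\rangle$.*

*Furthermore:*

*(c) If $M\ge8\chi^{3/2}\varepsilon^{-2}\ln(2/\delta)$, then $\hat\sigma=\sqrt\chi\,\big(1+2\sum_{t=1}^K\rho^t\hat c_t\big)$ satisfies $|\hat\sigma-\sigma|\le\varepsilon\sigma$ with probability at least $1-\delta$.*

*Proof.* Since $\ln(1/\rho)\ge2/\sqrt\chi$, we have $\rho^K\le\varepsilon/(12\chi)$. For (a) and (b), assume Eq. (11).

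(a) The point $\mathbf q=(0,\dots,0,\rho^K)$ is feasible, and there $\hat C=2\rho^{2K}\le\frac12(\varepsilon/6\chi)^2$. The minimum is thus at most half the threshold. The Gram matrix $G$ has eigenvalues in $[0,K+1]$, so the matrix in Eq. (10) has eigenvalues in $[\frac12,K+\frac52]$. Each projected gradient step of size $1/(2K+5)$ therefore multiplies $\hat C-\min\hat C$ by at most $1-1/(2K+5)$. The initial excess is at most $(K+\frac52)\|\mathbf q^{(0)}\|^2$, which gives the step count.

(b) By Lemma 1 and Eq. (7),

$$\|\tau(\boldsymbol\alpha)-\tau\|\le\sqrt2\,\frac{1+\rho}{1-\rho}\sqrt C\le\frac{\sqrt2\,\varepsilon}{6\sqrt\chi}.$$

By Eq. (3), the normalized vectors differ by at most $2\|\tau(\boldsymbol\alpha)-\tau\|/\|\tau\|<\varepsilon$, and $\|\tau(\boldsymbol\alpha)\|\ge1/(4\sqrt\chi)$.

Equation (11) gives $\|\mathbf q\|_1^2\le2(K+1)(\varepsilon/6\chi)^2$. This is at most 1, because $\ln x\le x$ implies $2(K+1)\varepsilon^2\le12\chi^{3/2}+4$. Equation (9) then gives $\|\boldsymbol\alpha\|_1\le2/(1-\rho)$. The amplitude (8) is thus at least $1/(8\sqrt2\,\chi)>1/(12\chi)$.

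(c) Equations (5) and (6) give $\sigma=\sqrt\chi\,(1+2\sum_{t\ge1}\rho^tc_t)$. The terms with $t>K$ contribute at most $\chi\rho^K\le\varepsilon/12$. The random part of $\hat\sigma$ is a weighted sum of independent $\pm1$ outcomes. Its squared weights add up to at most $4\chi\rho^2/[(1-\rho^2)M]\le\chi^{3/2}/M$. By Hoeffding's inequality it deviates from its mean by more than $\varepsilon/2$ with probability at most $\delta$. Finally, $\sigma\ge1$. ∎

For constant $\delta$, training takes $O(K^4\log K)$ queries in total, and the flux takes $O(\chi^{5/2}\varepsilon^{-2}\log^2(\chi/\varepsilon))$. Each query comes with $n\,\mathrm{polylog}(n\chi/\varepsilon)$ gates. At fixed contrast, the expected time to train the solver and produce $|T\rangle$ is therefore $n\,\mathrm{polylog}(n/\varepsilon)$, including all shots.

The feasible point used in (a) is $\alpha_t=\rho^t$, the truncated Eyre-Milton series, so the worst-case guarantee is also met without training. Training adapts the solver to the medium. By Eq. (11), the minimum of $\hat C$ approaches the best residual of the ansatz as $\lambda\to0$, and it remains an upper bound on the true cost. Extra shots can thus certify a smaller $K$ when the medium allows it.

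With longer coherent circuits, Lemma 1 also determines the query complexity of the flux up to logarithmic factors. If a block-encoded matrix $H$ has singular values in $[1/\kappa,1]$, then $\|H^{-1}e\|$ can be estimated to relative error $\varepsilon$ with $(\kappa/\varepsilon)\,\mathrm{polylog}(\kappa/\varepsilon)$ calls [21]. Taking $H=(I-\rho W)/(1+\rho)$ and using Eq. (6) gives $\sigma$ with $(\sqrt\chi/\varepsilon)\,\mathrm{polylog}(\chi/\varepsilon)$ queries.

Conversely, distinguishing $N$-bit strings of weights $w$ and $w+\Delta\le N/2$ takes $\Omega(\sqrt{wN}/\Delta)$ quantum queries [22]. If $d=2$ and $w$ columns have conductivity $\chi$ while the rest have conductivity 1, then $\sigma=1+(\chi-1)w/N$. Choosing $w=\lfloor N/4\chi\rfloor$ and $\Delta=\lceil10\varepsilon N/\chi\rceil$ gives the lower bound $\Omega(\sqrt\chi/\varepsilon)$ for $\varepsilon\le1/20$ and $N\ge\chi/\varepsilon$.

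## 4. Applications to Two-Dimensional Heat Conduction in Composites

In this section $d=2$ and the medium is isotropic, so that $a_1(i,j)=a_2(i,j)=a(i,j)$ for $0\le i,j<N$.

### 4.1. Definition of the test media

Fix powers of two $2\le P\le B$. A *laminate of depth 0* is a homogeneous square block, and its *nominal value* is its conductivity. A *laminate of depth $D+1$* is a $B\times B$ array of equally sized laminates of depth $D$, arranged in one of two ways.

- *Parallel:* the nominal values depend only on the column, with period dividing $P$. The array is assigned their arithmetic mean.
- *Series:* the nominal values depend only on the row, with period dividing $P$. The array is assigned their harmonic mean.

The next lemma is a quantitative lattice version of the classical lamination formulas. Its proof uses the standard planar duality of conduction [23].

**Lemma 3.** *A laminate of depth $D$ with conductivities in $[1,\chi]$ and nominal value $v$ satisfies $|\ln(\sigma/v)|\le4P^2\chi D/B$.*

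*Proof.* For a block of side $L$, define

$$U(a)=\min_\varphi\;L^{-2}\sum_{0\le i,j<L}a(i,j)\big[(\nabla_1\varphi)^2+(1+\nabla_2\varphi)^2\big],$$

where $\varphi$ vanishes on the whole boundary of $\{0,\dots,L\}^2$. The number $\sigma$ is the same minimum with periodic side conditions, so $\sigma\le U(a)$.

*Step 1: duality.* Let $a^*(i,j)=1/a(L-1-j,L-1-i)$, and let $\varphi^*$ attain $U(a^*)$. Put $\psi(i,j)=\varphi^*(L-1-j,L-1-i)$, which vanishes when $i$ or $j$ lies in $\{-1,L-1\}$. Define a flow by

$$F_1(i,j)=\psi(i,j)-\psi(i,j-1),\qquad F_2(i,j)=1+\psi(i-1,j)-\psi(i,j).$$

It vanishes on the edges crossing the sides and is divergence-free for $0<j<L$. Moreover $\sum F_2=L^2$ and $\sum|F|^2/a=L^2U(a^*)$. For any $\varphi$ admissible for $\sigma$, summation by parts gives $\sum[F_1\nabla_1\varphi+F_2(1+\nabla_2\varphi)]=L^2$. The Cauchy-Schwarz inequality then yields

$$1/U(a^*)\le\sigma\le U(a). \tag{12}$$

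*Step 2: arithmetic mean.* For any square array of blocks $a_{rs}$, joining their minimizers $\varphi_{rs}$ shows that $U(a)$ is at most the arithmetic mean of the $U(a_{rs})$.

*Step 3: harmonic mean.* Suppose the blocks have side $L'=L/B$ and $U(a_{rs})\le u_s$, where $u_s$ depends on the row $s$ with period dividing $P$. Let $\bar u$ be the harmonic mean of the $u_s$, and put $g_s=\bar u/u_s$. The $g_s$ average to 1 over a period, so $0<g_s\le P$.

Let $w(j)$ start at zero and have slope $g_s-1$ in block row $s$. It returns to zero after each period, and $|w|\le PL'$. With the cutoff $f(i)=\min\{1,\,i/L',\,(L-i)/L'\}$, take $\varphi=fw$ in the two outer block columns and $\varphi=w+g_s\varphi_{rs}$ elsewhere.

An inner block has mean energy at most $g_s^2u_s$, and these numbers average to $\bar u$. In the outer columns, $|\nabla_1\varphi|\le P$ and $0\le1+\nabla_2\varphi\le P$. Hence

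$$U(a)\le\bar u+4P^2\max(a)/B .$$

*Step 4: induction.* Nominal values are at least $\min(a)\ge\max(a)/\chi$. Steps 2 and 3 therefore give $U(a)\le(1+4P^2\chi/B)^Dv$. The dual $a^*$ is a laminate of the same contrast, with series and parallel exchanged and nominal value $1/v$. Thus $U(a^*)\le(1+4P^2\chi/B)^D/v$, and Eq. (12) completes the proof. ∎

The test media are generated from trees. A node with four children indexed by $\{0,1\}^2$ becomes the $B\times B$ array whose block in column $r$ and row $s$ is a copy of child $(r\bmod2,\,s\bmod2)$. A node with children indexed by $\{0,\dots,P-1\}$ becomes the array whose column $r$ holds copies of child $r\bmod P$. Leaves carry bits, and the bits $0,1$ stand for homogeneous blocks of conductivity $1,\chi$. One conductivity query therefore reads one leaf.

A *gadget* replaces a bit by a tree of fixed shape with random leaf bits. Starting from a root bit $b$, each *round* applies the gadget independently to all current leaves.

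### 4.2. Lower bound for quantum circuits

**Theorem 2.** *There is a constant $C_0$ such that the following holds for $\varepsilon\le10^{-3}$ and $n\ge C_0\log^2(\chi/\varepsilon)$. Suppose a circuit with $Q$ queries reports success with positive probability on every medium, and then outputs a state within trace distance $\varepsilon$ of $|T\rangle$. Then*

$$Q\ge\frac{\sqrt\chi-1}8\,\ln\frac1{128\,\varepsilon}.$$

The count $2K$ in Theorem 1 is thus optimal up to a constant factor when also $\varepsilon\le1/\chi$. A bound of the same form is known for general linear systems [24], but it does not by itself apply to heat conduction.

*Proof.* Write $\rho_k=\rho^{2^k}$. Let $k\ge0$ be the largest integer with $\rho_k>128\varepsilon$, which exists because $\rho>0.17$.

*The medium.* The gadget draws a uniform bit $\zeta$. It gives child $(r,s)$ the bit $r\oplus\zeta$ if its input is 1, and $s\oplus\zeta$ if its input is 0. These are a parallel and a series arrangement, respectively. The nominal values $x_k,y_k$ for $b=0,1$ after $k$ rounds are therefore iterated harmonic and arithmetic means of $1$ and $\chi$. By induction,

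$$x_k=\sqrt\chi\,\frac{1-\rho_k}{1+\rho_k},\qquad y_k=\sqrt\chi\,\frac{1+\rho_k}{1-\rho_k}.$$

Take $P=2$, and let $B\ge2$ be the least power of two with $16\chi k/B\le\varepsilon$. Both $k$ and $\log B$ are $O(\log(\chi/\varepsilon))$, so $B^k\le N/2$ for large $C_0$. Fill the lower half of the domain with two copies of the laminate, and the upper half with conductivity $\sqrt\chi$.

The effective conductivity $\sigma$ of the whole domain is within a factor $\exp(\pm\varepsilon)$ of the harmonic mean of $\sqrt\chi$ and the nominal value. The upper bound uses the test function of Step 3 without the cutoff, which periodic sides allow. The lower bound is Eq. (12) with Step 2 applied to the dual. This harmonic mean equals $\sqrt\chi\,(1-\rho_k)$ for $b=0$ and $\sqrt\chi\,(1+\rho_k)$ for $b=1$. So $\nu=\sigma/\sqrt\chi$ satisfies $|\nu-1|\ge\rho_k/2$, and the sign of $\nu-1$ reveals $b$.

*The observable.* By conservation of heat flow, the mean temperature in row $j\ge N/2$ is $1-\nu(1-j/N)$. In particular $\nu\le2$. The means over rows $(3N/4,N]$ and $(N/2,3N/4]$ are

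$$m_1=1-\nu\omega_1\ge\tfrac34,\qquad m_2=1-\nu\omega_2\ge\tfrac14,$$

where $\omega_1=\frac18-\frac1{2N}$ and $\omega_2=\omega_1+\frac14$. For $\vartheta=(1-\omega_2)/(1-\omega_1)\in[\frac58,1)$,

$$\vartheta m_1-m_2=\frac{\nu-1}{4(1-\omega_1)},\qquad\vartheta m_1+m_2\ge\tfrac12 .$$

Let $|u_1\rangle,|u_2\rangle$ be the uniform states on these two strips, and put $O=\vartheta^2|u_1\rangle\langle u_1|-|u_2\rangle\langle u_2|$. Then $\langle T|O|T\rangle=(\vartheta^2m_1^2-m_2^2)/(4\|\tau\|^2)$. This has the sign of $\nu-1$ and magnitude at least $\rho_k/64>2\varepsilon$. Since $\|O\|\le1$, the circuit's expectation of $O$ times the success flag is negative whenever $b=0$ and positive whenever $b=1$.

*The degree.* This expectation is a polynomial of degree at most $2Q$ in the leaf bits, because each query is affine in them [25]. However, any set of fewer than $2^k$ leaves has a joint law that does not depend on $b$. This is trivial for $k=0$. For $k\ge1$, at most one of the root's four subtrees contains $2^{k-1}$ or more of the chosen leaves. By induction the other three contribute laws independent of their bits, and the bit of the exceptional subtree is uniform for either $b$.

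If $2Q<2^k$, the polynomial would thus have the same mean for $b=0$ and $b=1$, a contradiction. So $4Q\ge2^{k+1}\ge\ln\frac1{128\varepsilon}\big/\ln\frac1\rho$. The claim follows from $\ln(1/\rho)\le2/(\sqrt\chi-1)$. ∎

### 4.3. Lower bound for classical algorithms

**Theorem 3.** *Let $0<\varepsilon\le1/9$ and*

$$k=\Big\lfloor\log_8\Big(\frac\chi4\log_2\frac1\varepsilon\Big)\Big\rfloor,\qquad\beta=\Big\lceil\log_2\frac{n^2\chi}\varepsilon\Big\rceil .$$

*Assume $k\ge1$ and $n\ge2560k\beta$. Suppose a classical randomized algorithm returns $\sigma$ to relative error $\varepsilon$, with probability at least $2/3$, on every medium with values in $\{1,\chi\}$. Then its expected number of queries on some such medium is at least*

$$\frac13\Big(\frac n{2560\,k\beta}\Big)^{k/4}. \tag{13}$$

The gadget of Subsection 4.2 is too simple for this purpose, since two leaves reveal its input. The following gadget spreads the stripes over many length scales, each of which changes the local volume fraction only slightly.

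Let $h\ge2$ be a power of two, $P=h^2$ and $m=4P^2$. The tree has $m$ levels of four-way nodes, followed by one level of *terminal nodes* with $P$ leaves each. For input bit $b$, the leaves are set as follows.

1. Each four-way node draws an independent uniform sign $\zeta$. The edge to its child $(r,s)$ carries the increment $\zeta(-1)^r$ if $b=1$, and $\zeta(-1)^s$ if $b=0$.
2. Each terminal node independently assigns the labels $\pm1,\pm3,\dots,\pm(P-1)$ to its leaves in uniformly random order.
3. A leaf has bit 1 exactly when $X+\ell>0$, where $X$ is the sum of the increments on its path and $\ell$ is its label.

Since $X$ is even and $\ell$ is odd, no ties occur. The first lemma shows that the two inputs conduct heat differently.

**Lemma 4.** *Let leaf bits $0,1$ have nominal values $x<y$. Then the gadget gives a laminate whose nominal value is a fixed number $x'$ for $b=0$ and a fixed number $y'$ for $b=1$, and*

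$$1-x'/y'\ge(1-x/y)^8 .$$

*Proof.* A terminal node is a parallel arrangement with value $x+\phi(X)(y-x)$, where $\phi(X)$ is the fraction of labels exceeding $-X$. Note that $\phi(-X)=1-\phi(X)$, and that $\phi(X)\in\{0,1\}$ for $|X|\ge P$.

Fix $b$. By induction from the terminal nodes upward, the value of a node depends only on its depth and on the sum of the increments above it. Indeed, its children receive the increments $+1$ and $-1$ in alternating columns if $b=1$, and in alternating rows if $b=0$. All four-way nodes are thus parallel for $b=1$ and series for $b=0$. With $X$ now a sum of $m$ independent uniform signs,

$$y'=\mathbb E\big[x+\phi(X)(y-x)\big]=\frac{x+y}2,\qquad\frac1{x'}=\mathbb E\,\frac1{x+\phi(X)(y-x)}.$$

No value of $X$ has probability above $m^{-1/2}$, so $\eta=\Pr(|X|<P)\le P/\sqrt m=\frac12$. Given $|X|\ge P$, the denominator is $x$ or $y$ with equal probability. Given $|X|<P$, its mean is $y'$, and Jensen's inequality applies. Hence

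$$\frac{y'}{x'}\ge(1-\eta)\frac{(x+y)^2}{4xy}+\eta\ge1+\frac{(y-x)^2}{8xy}.$$

With $u=x/(y-x)$ and $u'=x'/(y'-x')$, this reads $u'\le8u(1+u)$. Therefore $1+u'\le(1+u)^8$, and taking reciprocals gives the claim. ∎

The second lemma shows that the inputs are hard to tell apart by inspection. Simulating a gadget until its input is really needed follows the approach of query composition theorems [26].

**Lemma 5.** *Let the root bit $b$ be uniform. A classical algorithm that guesses $b$ with probability at least $2/3$ after $k$ rounds reads at least $\frac13(h/2)^k$ leaves in expectation.*

*Proof.* For $k=0$, the success probability is at most $\frac12+\frac12\Pr(b\text{ is read})$, which gives the bound. It remains to convert an algorithm for $k$ rounds, with $Q$ expected queries, into an equally successful algorithm for $k-1$ rounds with at most $2Q/h$ expected queries.

The new algorithm simulates each gadget of the last round. The input $b'$ of such a gadget is a leaf of the $(k-1)$-round instance. Repeated queries are answered from memory.

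*Sampling on demand.* Suppose a query visits a four-way node for the first time and continues to child $(r,s)$. Call that edge the node's *first edge*. Draw a fresh uniform sign $\zeta^*$ and set

$$\zeta^{(1)}=\zeta^*(-1)^r,\qquad\zeta^{(0)}=\zeta^*(-1)^s .$$

When a leaf is reached, draw its label uniformly from those still unused at its terminal node.

Using the signs $\zeta^{(0)}$ with input 0, and $\zeta^{(1)}$ with input 1, gives two path sums $X^{(0)},X^{(1)}$ and two candidate answers. For either value of $b'$, each sign $\zeta^{(b')}$ is uniform and independent of the past. The candidates belonging to $b'$ therefore have exactly the law of the true gadget.

If the two candidates agree, the simulator returns their common value. If they disagree, or if this gadget has now received more than $h$ distinct queries, it reads $b'$ once and uses it from then on. In all cases the returned answer is the candidate belonging to $b'$, so the success probability is unchanged.

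*Counting the reads.* On a first edge, both increments equal $\zeta^*$. The first query to a gadget uses only first edges. Each later query adds at most one other edge between the four-way nodes and their children, namely the edge on which it leaves the explored tree. At the $t$-th distinct query, therefore,

$$|X^{(0)}-X^{(1)}|\le2(t-1).$$

The candidates disagree only if $-\ell$ lies between these two even numbers, which leaves at most $t-1$ labels. Conditional on everything drawn before it, the new label is uniform over at least $P-t+1$ values. For $t\le h$, the probability of disagreement is thus at most

$$\frac{h-1}{h^2-h+1}\le\frac1h .$$

Summed over all gadgets, disagreements at such queries cause at most $Q/h$ reads in expectation. The expected number of gadgets that receive more than $h$ queries is also at most $Q/h$. ∎

*Proof of Theorem 3.* Let $B=2^\beta$, and let $h$ be the largest power of two with $10k\beta h^4\le n$. Then $h\ge4$, $P\le B$ and $(h/2)^4>n/(2560k\beta)$.

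After $k$ rounds the depth is $D=k(4h^4+1)$. So $D\beta\le n/2=\log_2N$, and the laminate fits on the grid with leaf blocks of side $N/B^D$. Since $4P^2\le n$ and $D\le n/2$, Lemma 3 shows that $\sigma$ is within a factor $\exp(\pm\varepsilon/2)$ of its nominal value.

Let $x_k,y_k$ be the nominal values for $b=0,1$. Use Lemma 4, the inequality $1-1/\chi\ge4^{-1/\chi}$ for $\chi\ge2$, and the definition of $k$:

$$1-\frac{x_k}{y_k}\ge\Big(1-\frac1\chi\Big)^{8^k}\ge4^{-8^k/\chi}\ge\sqrt\varepsilon\ge3\varepsilon .$$

Consequently,

$$\frac{x_k}{y_k}<(1-\varepsilon)^3\le\exp(-\varepsilon)\,\frac{1-\varepsilon}{1+\varepsilon}.$$

The admissible estimates of $\sigma$ for $b=0$ and $b=1$ thus lie in disjoint intervals. The algorithm determines $b$ with probability at least $2/3$, and Lemma 5 gives Eq. (13). ∎

Table 1 compares Theorems 1(c) and 3. In its first row the exponent $k/4$ becomes arbitrarily large as the fixed contrast is raised. In the other two rows the hybrid solver runs in polynomial time, given the query circuit, while no classical query algorithm does. The lower bound extends to $d>2$, with $n$ replaced by $2n/d$, by making the medium constant in the extra directions.

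Table 1. Cost of estimating the heat flux in two dimensions. The symbol $\tilde O$ hides powers of $\log n$.

| Contrast and precision | Hybrid solver, queries | Hybrid solver, gates | Any classical algorithm, queries |
|---|---|---|---|
| both fixed, with $k\ge1$ | $O(1)$ | $\tilde O(n)$ | $\Omega\big((n/\log n)^{k/4}\big)$ |
| $\chi=2$, $\varepsilon=1/n$ | $\tilde O(n^2)$ | $\tilde O(n^3)$ | $n^{\Omega(\log\log n)}$ |
| $\chi=n$, $\varepsilon=1/9$ | $\tilde O(n^{5/2})$ | $\tilde O(n^{7/2})$ | $n^{\Omega(\log n)}$ |

## 5. Conclusions and Perspectives

This paper gives a variational solver for steady heat conduction whose complexity is proved, with finite sampling included, for arbitrary conductivity fields. The number of training circuits is logarithmic in $1/\varepsilon$ and independent of the number of qubits, which improves on the linear growth observed in Ref. [9]. For small $\varepsilon$, the query count of the output circuit is optimal in both contrast and precision. For the heat flux through a two-dimensional composite, no classical algorithm has a mesh-independent query cost under the conditions of Theorem 3. The gap becomes superpolynomial when the contrast or the inverse precision grows in proportion to $n$.

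These results have limits. The guarantees concern the quantum-walk ansatz and say nothing about the hardware-efficient ansatz of Ref. [9]. The circuits need Fourier transforms and arithmetic, and gate noise is not modeled. The separation is asymptotic and holds in the query model, and its test media contain far more length scales than engineering materials do. It remains to determine the exact classical complexity, and how much of the advantage survives for microstructures of practical interest.
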